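\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\hyp}{hyp}

\begin{document}

\title[The Singleton bound for Geramita ideals]
{Forms of minimum weight and the Singleton bound for Geramita ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Seceleanu, Toh\u{a}neanu, Vaz Pinto and Villarreal extended the
Singleton bound of coding theory to the minimum distance function of a
Geramita ideal that admits a regular linear form. We prove their theorem
by a single dimension count applied to a form of minimum weight. The proof
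uses only Hilbert polynomials and associated primes, and it shows that the
linear form is not needed. The same method gives the Singleton bound for
the generalized minimum distance function of any Geramita ideal, and shows
that, once the $r$-th generalized weight is defined, it drops with each
increase of the degree until it reaches $r$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

A linear code of length $n$, dimension $k$ and minimum distance $\delta$
over a field $K$ satisfies the {\it Singleton bound\/}
$\delta\leq n-k+1$ \cite{singleton}. Suppose the code is obtained by
evaluating the forms of degree $d$ at a finite set of projective points.
Then all three parameters can be read from the vanishing ideal of the
points \cite{MPV}, and one may ask whether the bound survives when the
points are replaced by a non-reduced scheme.

To state the answer, give $S=K[t_1,\ldots,t_s]$ its standard grading and
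consider a nonzero proper graded ideal $I\subset S$. We write
$H_I(d)=\dim_K(S/I)_d$ for the Hilbert function and $\deg(S/I)$ for the
degree, or multiplicity. For $d,r\geq 1$, the family $\mathcal{F}_{d,r}$
consists of the sets $F$ of $r$ forms of degree $d$ that are linearly
independent modulo $I$ and satisfy $(I\colon(F))\neq I$.

\begin{definition}[{\cite{CSTVV,GMVV,MPV}}]\label{def:gmd}
The {\it hyp function\/} and the {\it generalized minimum distance
function\/} of $I$ are
\begin{align*}
\hyp_I(d,r)&:=\max\{\deg(S/(I,F))\mid F\in\mathcal{F}_{d,r}\},\\
\delta_I(d,r)&:=\deg(S/I)-\hyp_I(d,r),
\end{align*}
where the maximum of the empty set is $0$. The index $r$ is dropped when
it equals $1$.
\end{definition}

\begin{definition}[{\cite{CSTVV}}]
A graded ideal $I$ is a {\it Geramita ideal\/} if each of its associated
primes $\p$ is generated by linear forms and has $\dim(S/\p)=1$.
\end{definition}

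These are the saturated ideals of the zero-dimensional schemes supported
at $K$-rational points, such as schemes of fat points. Our purpose is to
give a direct proof of the following result.

\medskip
\noindent{\bf Theorem~\ref{singleton-theorem}.}{\it\ Every Geramita ideal
$I\subset S$ satisfies
$$
\delta_I(d)\leq\deg(S/I)-H_I(d)+1,
$$
that is, $H_I(d)-1\leq\hyp_I(d)$, for all $d\geq 1$.}
\medskip

Cooper, Seceleanu, Toh\u{a}neanu, Vaz Pinto and Villarreal
\cite[Theorem~4.19]{CSTVV} proved this under the additional hypothesis
that some linear form is regular on $S/I$. Theirs is the only earlier
proof we know for non-radical ideals. It is an induction on $\deg(S/I)$
that passes from $I$ to an ideal $(I\colon\p)$, with two cases according
to whether $d$ is below the v-number of $I$. It relies on a description of
the v-number by initial degrees, a comparison of the hyp functions of $I$
and $(I\colon\p)$, a formula for $\delta_I$ in terms of colon ideals, and
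the growth of Hilbert functions in dimension one
\cite[Proposition~4.2, Lemma~4.17, Theorems~3.7 and~2.9]{CSTVV}.

The proof below has no induction and uses none of these results. We take
a nonzero form $f$ of degree $d$ in $R=S/I$ whose principal ideal has the
least multiplicity, and an associated prime $\p$ containing the
annihilator of $f$. The ideal $\p f$ is then too small to contain a copy
of $gR$ for any nonzero $g\in R_d$. Hence $R_d$ embeds in $R/\p f$, and
this is the bound.

The model for this argument is the classical fact that a codeword of
minimal support has weight at most $n-k+1$; see Ashikhmin and Barg
\cite{AB} and Remark~\ref{reduced-remark}. The use of the multiplicity of
$fR$, that is, of $\deg(S/(I\colon f))$, as a substitute for the Hamming
weight comes from \cite[Theorem~4.4]{MPV}. Multiplying by powers of a
regular form is a standard device, also used in \cite{CSTVV}. Our
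contribution is to combine these ideas through the ideal $\p f$.

Section~\ref{prelim-section} fixes notation, and
Section~\ref{singleton-section} contains the proof.
Section~\ref{gmd-section}, which is not needed for
Theorem~\ref{singleton-theorem}, applies the method to several forms at
once. It extends to all Geramita ideals both Wei's generalized Singleton
bound \cite[Corollary~1]{wei} and the strict decrease of $\delta_I(d,r)$
in $d$, shown for reduced points in \cite[Theorem~5.3]{CSTVV}.

The commutative algebra we use can be found in \cite{BH,Mats}. Results of
\cite{CSTVV} are numbered as in its arXiv version.

\section{Preliminaries}\label{prelim-section}

From now on, unless we say otherwise, $I$ is a Geramita ideal over an
arbitrary field $K$ and $R=S/I$. We regard forms as elements of $R$ and
associated primes as ideals of $R$. We need two textbook facts.

\medskip
\noindent{\bf Hilbert polynomials.}
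Let $M$ be a finitely generated graded $R$-module. Since $\dim M\leq 1$,
Hilbert's theorem \cite[Theorem~4.1.3]{BH} says that
$$
e(M):=\dim_K M_N\qquad(N\gg 0)
$$
does not depend on $N$, and that it is positive exactly when $\dim M=1$.
In that case $e(M)$ is by definition the degree of $M$. Being a vector
space dimension, $e$ is additive on short exact sequences. It is unchanged
by a shift of the grading.

\medskip
\noindent{\bf Associated primes.}
The annihilator of a nonzero element of $R$ is contained in an associated
prime, and the union of the associated primes is the set of zero-divisors
\cite[Theorem~6.1]{Mats}. By the definition of a Geramita ideal, each
associated prime $\p$ satisfies
\begin{equation}\label{linear-prime}
R/\p\cong K[t]\ \text{ with }\deg t=1,\quad\text{so that}\quad e(R/\p)=1.
\end{equation}

The following lemma is the usual graded prime avoidance. Under the
hypothesis of \cite[Theorem~4.19]{CSTVV} it can be skipped, because $h$ is
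given.

\begin{lemma}\label{regular-form}
Some form $h$ of positive degree is regular on $R$.
\end{lemma}

\begin{proof}
The associated primes $\p_1,\ldots,\p_m$ are graded and pairwise
incomparable, and none contains $R_1$. So for each $i$ there is a form
$u_i\notin\p_i$ of positive degree that lies in every other $\p_j$. Raise
the $u_i$ to powers of a common degree and let $h$ be the sum of these
powers. Then $h$ lies in no $\p_i$.
\end{proof}

We fix such a form $h$ for the rest of the paper.

\section{Singleton bound}\label{singleton-section}

We can now prove the main result. The reader may think of $e(fR)$ as the
weight of the form $f$.

\begin{theorem}\label{singleton-theorem}
Every Geramita ideal $I\subset S$ satisfies
$$
\delta_I(d)\leq\deg(S/I)-H_I(d)+1,
$$
that is, $H_I(d)-1\leq\hyp_I(d)$, for all $d\geq 1$.
\end{theorem}

\begin{proof}
As $\hyp_I(d)\geq 0$, we may assume $H_I(d)\geq 2$. Choose
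$0\neq f\in R_d$ with $e(fR)$ as small as possible, and an associated
prime $\p\supset(0\colon f)$. The surjection $R\to fR/\p f$,
$a\mapsto af$, has kernel $\p+(0\colon f)=\p$. So
Eq.~\eqref{linear-prime} gives
$$
e(\p f)=e(fR)-1.
$$
If $g\in R_d$ and $h^Ng\in\p f$, then, since $h$ is regular,
$$
e(gR)=e(h^NgR)\leq e(\p f)<e(fR),
$$
and $g=0$ by the choice of $f$. Thus multiplication by $h^N$ embeds $R_d$
in $(R/\p f)_{d+N\deg h}$. Taking $N\gg 0$ we obtain
$$
H_I(d)\leq e(R/\p f)=e(R/fR)+1.
$$
In particular $e(R/fR)>0$. Hence $e(R/fR)=\deg(S/(I,f))$, and $f$ is a
zero-divisor because $e(fR)\neq e(R)$. Therefore
$\{f\}\in\mathcal{F}_d$ and $\hyp_I(d)\geq e(R/fR)\geq H_I(d)-1$.
\end{proof}

\begin{remark}\label{reduced-remark}
Let $I$ be the vanishing ideal of a finite set of points. Then $e(fR)$ is
the number of points where $f$ does not vanish, and $\p$ is the ideal of
one such point $P$. The proof says that a codeword vanishing at $P$ and at
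all zeros of a codeword $f$ of minimum weight must be zero. In general,
passing from $fR$ to $\p f$ takes the place of deleting $P$ from the
support of $f$.
\end{remark}

\begin{example}
Let $S=\mathbb{F}_2[t_1,t_2]$, $u=t_1^2t_2(t_1+t_2)$ and $I=(u)$. This
Geramita ideal is not radical and every linear form is a zero-divisor on
$S/I$, so neither the classical bound nor \cite[Theorem~4.19]{CSTVV}
applies. For $\{f\}\in\mathcal{F}_d$ the degree of $S/(I,f)$ is that of
$\gcd(u,f)$. Hence $\hyp_I(d)=d=H_I(d)-1$ for $d=1,2,3$, and the bound of
Theorem~\ref{singleton-theorem} is attained.
\end{example}

\begin{example}
The associated primes must be linear. The prime ideal
$I=(t_1^2+t_2^2)$ of $\mathbb{Q}[t_1,t_2]$ has dimension $1$, and
$\hyp_I(1)=0$ while $H_I(1)=2$.
\end{example}

\section{Generalized minimum distance function of a Geramita ideal}
\label{gmd-section}

Here we replace the form $f$ by a subspace $V\subset R_d$, whose weight
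is $e(VR)$. Part (a) of the next lemma is a variant of
\cite[Theorem~4.4]{MPV} and \cite[Theorem~4.5]{GMVV}. Part (b) supplies
the analogue of $\p f$. Part (c) is a standard argument on the growth of
Hilbert functions.

\begin{lemma}\label{subspace-lemma}
Let $d\geq 1$ and $1\leq r\leq H_I(d)$, and let $V$ range over the
$r$-dimensional subspaces of $R_d$.
\begin{itemize}
\item[(a)] $\delta_I(d,r)=\min_V e(VR)\geq r$.
\item[(b)] For each $V$ there are a graded ideal $L\subset VR$ and an
associated prime $\p$ with $VR/L\cong(R/\p)(-d)$. In particular
$e(L)=e(VR)-1$.
\item[(c)] For each $V$ one has $\dim_K R_1V\geq r$, and equality implies
$e(VR)=r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A basis of $V$ belongs to $\mathcal{F}_{d,r}$ exactly when
$(0\colon VR)\neq 0$. By prime avoidance this means that $V$ lies in an
associated prime. The associated primes are the primes of $R$ of dimension
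$1$, so the condition is equivalent to $e(R/VR)>0$. When it holds,
$e(VR)=\deg R-\deg(R/VR)$. When it fails, $e(VR)=\deg R$. This proves the
formula. The inequality holds because $h^NV\subset VR$ has dimension $r$
for all $N$.

(b) As $V\neq 0$, some associated prime $\p$ contains $(0\colon VR)$. Then
$(VR)_\p\neq 0$, so by Nakayama's lemma $M=VR/\p V$ has $M_\p\neq 0$. Thus
$M$ is not a torsion module over $R/\p\cong K[t]$. Its quotient by its
torsion submodule is a nonzero graded free $K[t]$-module generated in
degree $d$. Projecting onto one summand gives a graded surjection
$VR\to(R/\p)(-d)$, and we let $L$ be its kernel.

(c) Extending $K$ preserves Hilbert functions and the regularity of $h$,
so we may assume that $K$ is infinite. No associated prime contains $R_1$,
since none contains $h$. Hence there is a regular form $\ell\in R_1$. The
subspace $\ell V\subset R_1V$ has dimension $r$. If $R_1V=\ell V$, then
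$R_NV=\ell^NV$ for all $N$, and $e(VR)=r$.
\end{proof}

The weak inequality $\delta_I(d+1,r)\leq\delta_I(d,r)$ is known for
unmixed ideals with a regular linear form \cite[Theorem~3.9]{CSTVV}, and
for radical ideals by work of Espinosa-Vald\'ez, N\'u\~nez-Betancourt and
Pitones \cite{ENP}. For Geramita ideals we obtain a strict inequality with
neither assumption.

\begin{theorem}\label{gmd-theorem}
Let $I\subset S$ be a Geramita ideal, $d\geq 1$ and
$1\leq r\leq H_I(d)$. Then
\begin{itemize}
\item[(a)] $\delta_I(d,r)\leq\deg(S/I)-H_I(d)+r$;
\item[(b)] $r\leq\delta_I(d+1,r)\leq\max\{r,\ \delta_I(d,r)-1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{subspace-lemma}(a) there is an $r$-dimensional subspace
$V\subset R_d$ with $e(VR)=\delta_I(d,r)$. Take $L\subset VR$ as in
Lemma~\ref{subspace-lemma}(b), so that $e(L)=\delta_I(d,r)-1$.

(a) For $N\gg 0$ let $W$ be the kernel of
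$h^N\colon R_d\to(R/L)_{d+N\deg h}$. Then
$e(WR)=e(h^NWR)\leq e(L)<\delta_I(d,r)$, so $W$ has no subspace of
dimension $r$. Therefore
$$
H_I(d)-(r-1)\leq e(R/L)=\deg(S/I)-\delta_I(d,r)+1.
$$

(b) Lemma~\ref{subspace-lemma}(c) gives $H_I(d+1)\geq\dim_KR_1V\geq r$.
So Lemma~\ref{subspace-lemma}(a) applies in degree $d+1$ and yields the
lower bound. If $\dim_KR_1V=r$, then
$\delta_I(d+1,r)\leq e(R_1VR)=e(VR)=r$. Otherwise
$\dim_KL_{d+1}=\dim_KR_1V-1\geq r$, and any $r$-dimensional subspace
$U\subset L_{d+1}$ gives
$\delta_I(d+1,r)\leq e(UR)\leq e(L)=\delta_I(d,r)-1$.
\end{proof}

\begin{example}
The strict decrease in (b) is asserted only from the first degree in
which $r\leq H_I(d)$, and \cite[Theorem~5.3]{CSTVV} should be read with
the same restriction. For four distinct rational points of
$\mathbb{P}^1_{\mathbb{Q}}$, the values of $H_I(d)$ at $d=1,2,3$ are
$2,3,4$, and those of $\delta_I(d,3)$ are $4,4,3$.
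\end{example}

\begin{thebibliography}{9}

\bibitem{AB} A. Ashikhmin and A. Barg, Minimal vectors in linear codes,
IEEE Trans. Inform. Theory {\bf 44} (1998), no.~5, 2010--2017.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings\/},
revised edition, Cambridge University Press, 1998.

\bibitem{CSTVV} S. M. Cooper, A. Seceleanu, \c{S}. O. Toh\u{a}neanu,
M. Vaz Pinto and R. H. Villarreal, Generalized minimum distance functions
and algebraic invariants of Geramita ideals, Adv. in Appl. Math.
{\bf 112} (2020), 101940; arXiv:1812.06529.

\bibitem{ENP} C. Espinosa-Vald\'ez, L. N\'u\~nez-Betancourt and
Y. Pitones, Regularity index of the generalized minimum distance function,
arXiv:2211.11927.

\bibitem{GMVV} M. Gonz\'alez-Sarabia, J. Mart\'inez-Bernal,
R. H. Villarreal and C. E. Vivares, Generalized minimum distance
functions, J. Algebraic Combin. {\bf 50} (2019), no.~3, 317--346.

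\bibitem{MPV} J. Mart\'inez-Bernal, Y. Pitones and R. H. Villarreal,
Minimum distance functions of graded ideals and Reed--Muller-type codes,
J. Pure Appl. Algebra {\bf 221} (2017), 251--275.

\bibitem{Mats} H. Matsumura, {\it Commutative Ring Theory\/}, Cambridge
University Press, 1986.

\bibitem{singleton} R. C. Singleton, Maximum distance $q$-nary codes,
IEEE Trans. Inform. Theory {\bf 10} (1964), no.~2, 116--118.

\bibitem{wei} V. K. Wei, Generalized Hamming weights for linear codes,
IEEE Trans. Inform. Theory {\bf 37} (1991), no.~5, 1412--1418.

\end{thebibliography}

\end{document}
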